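\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\FU}{\mathsf{FU}}
\newcommand{\Sums}{\mathsf{S}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\uh}{\upharpoonright}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\qvdash}{\mathrel{{?}{\vdash}}}
\newcommand{\nqvdash}{\mathrel{{?}{\nvdash}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Hindman's theorem avoids non-arithmetic cones:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Liu and Patey showed that every arithmetic instance of Hindman's theorem has a solution which does not compute a prescribed non-arithmetic set. We give a short, self-contained proof. It uses a notion of forcing with a single stem, whose forcing question asks whether an open class covers a minimal subflow.
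\end{abstract}

\section{Introduction}

For $H \subseteq \NN$, let $\FS(H)$ consist of the sums of the non-empty finite subsets of~$H$. This article concerns the following result of Hindman~\cite{hindman}, from 1974.

\begin{theorem}[Hindman]
Any finite coloring $f : \NN \to \ell$ is constant on $\FS(H)$ for some infinite set $H \subseteq \NN$.
\end{theorem}

We call such a set $H$ a \emph{solution} to~$f$. Other proofs were later found by Baumgartner~\cite{baumgartner}, Galvin and Glazer (see~\cite{comfort}), Furstenberg and Weiss~\cite{fw}, and Towsner~\cite{towsner}.

Blass, Hirst and Simpson~\cite{bhs} placed the theorem between $\ACA_0$ and $\ACA_0^+$, the system asserting that $\omega$-jumps exist. They also built a computable coloring all of whose solutions compute~$\emptyset'$, and Liao~\cite{liao} built one without $\Pi^0_3$ solutions. In the other direction, Liu and Patey~\cite{lp} recently showed that a computable coloring cannot make all its solutions compute $\emptyset^{(\omega)}$. This is a special case of their main theorem, which we reprove here.

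\begin{maintheorem}[Liu and Patey]\label{main}
Suppose that $C$ is not arithmetic, that $\ell \geq 1$, and that $f : \NN \to \ell$ is arithmetic. Then $f$ has a solution $H$ with $C \not\leq_T H$.
\end{maintheorem}

To our knowledge, the only earlier proof is the one in~\cite{lp}. It takes as input Towsner's theorems on half-matches and full-matches, and iterates the former along a sequence of auxiliary colorings to build a tree. It then forces with finite families of stems, and finally selects a path through the resulting tree of stems.

Two changes make all of this unnecessary. First, we replace union by symmetric difference. Reservoirs become groups, which act on colorings by translation, and an ordinary minimal subflow does the work of the tree of half-matches. Second, we use a partition regular notion of largeness, which lets us keep one stem at each step. Beyond basic computability theory, the proof needs only the compactness of Cantor space. In particular, it uses neither Hindman's theorem, nor ultrafilters, nor the Auslander--Ellis theorem.

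The ingredients have the following origins. The plan of forcing with arithmetic reservoirs and an arithmetic forcing question is that of Liu and Patey~\cite{lp}, in the tradition of Seetapun and Slaman~\cite{ss}. Our two extension lemmas correspond to theirs, and thus to Towsner's alternative between omitting a color and finding a full-match~\cite{towsner}. The notion of largeness is Baumgartner's~\cite{baumgartner}, restricted to arithmetic groups. Obtaining finite sums from recurrence is an idea of Furstenberg and Weiss~\cite{fw}. The construction of an arithmetic minimal subflow is standard: see Day~\cite[Section~4]{day}, and Bompard, Liu and Patey~\cite[Section~4.2]{blp} for a version for located words. Our contribution is the forcing question of Definition~\ref{def:question}, which ties these together.

\subsection{Finite unions and symmetric differences}\label{sec:unions}

Let $V$ be the group of finite subsets of~$\NN$ under symmetric difference. We write $+$ for its operation and $0$ for the empty set, so that $a + a = 0$. For a finite or infinite sequence $\tau$ in~$V$, let $\Sums(\tau)$ be the set of all $\sum_{i \in I} \tau(i)$, where $I$ is a non-empty finite set of indices. The subgroup generated by~$\tau$ is $\gen{\tau} = \Sums(\tau) \cup \{0\}$. The statement we actually prove is the following.

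\begin{theorem}\label{thm:group}
Suppose that $C$ is not arithmetic and that $f : V \setminus \{0\} \to \ell$ is arithmetic. There is an infinite sequence $G$ in~$V$ such that $0 \notin \Sums(G)$, $f$ is constant on $\Sums(G)$, and $C$ is not $G$-c.e.
\end{theorem}

This implies Main Theorem~\ref{main}. Indeed, $\gen{G}$ is infinite, so for every~$n$ two of its elements have the same intersection with $[0,n]$. Their sum is a non-empty set with minimum above~$n$. By searching, $G$ therefore computes a \emph{block sequence} $H = \{a_0, a_1, \dots\} \subseteq \Sums(G)$, meaning that $\max a_i < \min a_{i+1}$ for all~$i$. The set $\FU(H)$ of non-empty finite unions of its members is included in $\Sums(G)$, and $C \not\leq_T H$. This is the finite union form of the main theorem. The computable bijection $a \mapsto \sum_{i \in a} 2^i$ from $V$ to~$\NN$ turns disjoint unions into sums of integers, and gives the form stated above.

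\subsection{Notation}

Finite objects are identified with their codes. The letters $\sigma, \tau, \rho$ stand for finite sequences in~$V$, and $\sigma\tau$ is a concatenation. We write $\Sigma^0_1$-formulas as $\varphi(G) \equiv \exists n\, \psi(G \uh n)$ with $\psi$ computable. For a finite sequence, $\varphi(\sigma)$ means that some initial segment of~$\sigma$ satisfies~$\psi$.

A \emph{space} is an infinite arithmetic subgroup of~$V$. If $X$ is a space, then $2^X$ is a copy of Cantor space. A closed class in $2^X$ is \emph{arithmetic} if it is $\Pi^0_1(Z)$ for some arithmetic $Z \geq_T X$. We use two standard consequences of K\"onig's lemma: emptiness of a $\Pi^0_1(Z)$ class is a $\Sigma^0_1(Z)$ property of its index, and the leftmost member of a non-empty $\Pi^0_1(Z)$ class is $Z'$-computable.

\section{Avoiding non-arithmetic cones}

We prove two combinatorial lemmas in Section~\ref{sec:core} and construct the subflow in Section~\ref{sec:flow}. The remaining sections use them to force Theorem~\ref{thm:group}.

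\subsection{Core combinatorics}\label{sec:core}

\begin{definition}
A set $B \subseteq V \setminus \{0\}$ is \emph{large in} a space~$X$ if it is arithmetic and meets every space $Y \subseteq X$. It is \emph{large} if it is large in some space.
\end{definition}

If $B$ is large in $X$ and $Y \subseteq X$ is a space, then both $B$ and $B \cap Y$ are large in~$Y$.

\begin{lemma}\label{lem:partition}
Let $B$ be large in~$X$, and let $B_1, \dots, B_k \subseteq V \setminus \{0\}$ be arithmetic sets covering $B \cap X$. Then some $B_i$ is large.
\end{lemma}
\begin{proof}
Otherwise, successively choose spaces $X \supseteq X_1 \supseteq \dots \supseteq X_k$ with $X_i \cap B_i = \emptyset$. Then $X_k$ misses~$B$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:space}
Let $P \subseteq V$ be arithmetic. Suppose that for each finite subgroup $K \subseteq P \cup \{0\}$, infinitely many $b$ satisfy $b + K \subseteq P$. Then $P \cup \{0\}$ includes a space.
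\end{lemma}
\begin{proof}
Let $K_0 = \{0\}$ and $K_{n+1} = K_n \cup (b + K_n)$, where $b \notin K_n$ is least such that $b + K_n \subseteq P$. Then $\bigcup_n K_n$ is an infinite $P$-c.e.\ subgroup included in $P \cup \{0\}$.
\end{proof}

\subsection{Arithmetic subflows}\label{sec:flow}

A space $X$ acts on $2^X$ by the homeomorphisms $(T_b y)(a) = y(a + b)$, for $b \in X$. A \emph{subflow} is a non-empty closed class which is invariant under every~$T_b$. For $z \in 2^X$, let $\omega(z)$ be the class of points $y$ such that every neighborhood of~$y$ contains $T_b z$ for infinitely many $b \in X$. This class is closed and invariant, and is non-empty by compactness, so it is a subflow.

\begin{lemma}\label{lem:flow}
For every space $X$ and every arithmetic $g \in 2^X$, there is an arithmetic subflow $\Mc \subseteq \omega(g)$ such that $y \in \omega(y)$ for all $y \in \Mc$.
\end{lemma}
\begin{proof}
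List the basic clopen subsets of $2^X$ as $\Oc_0, \Oc_1, \dots$, computably in~$X$. Let $Z \geq_T X$ be an arithmetic set which decides, given~$n$, whether $T_b g \in \Oc_n$ for infinitely many~$b$. Then $\Mc_0 = \omega(g)$ is a $\Pi^0_1(Z)$ class. Given $\Mc_n$, put
\[
\Nc_n = \Mc_n \setminus \bigcup_{b \in X} T_b \Oc_n .
\]
Let $\Mc_{n+1} = \Nc_n$ if this class is non-empty, and $\Mc_{n+1} = \Mc_n$ otherwise. Each $\Mc_n$ is a $\Pi^0_1(Z)$ subflow, and $Z'$ computes a sequence of indices for them. By compactness, $\Mc = \bigcap_n \Mc_n$ is a $\Pi^0_1(Z')$ subflow.

Suppose that $y \in \Mc \setminus \omega(y)$. Pick $n$ such that $\Oc_n$ contains $y$ and misses $\omega(y)$. Since $\omega(y)$ is an invariant subclass of $\Mc_n$, it is included in~$\Nc_n$. Hence $\Nc_n \neq \emptyset$, and so $y \in \Mc_{n+1} = \Nc_n$. This contradicts $y \in \Oc_n$.
\end{proof}

\subsection{Notion of forcing}

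\begin{definition}
A \emph{condition} is a pair $(\sigma, B)$, where the \emph{stem} $\sigma$ is a finite sequence in~$V$ and $B$ is large. Its \emph{extensions} are the conditions $(\sigma\tau, B')$ such that
\[
\Sums(\tau) \subseteq B \qquad \text{and} \qquad B' + \gen{\tau} \subseteq B .
\]
\end{definition}

Extension is transitive. Indeed, if $(\sigma\tau\rho, B'')$ extends $(\sigma\tau, B')$, which extends $(\sigma, B)$, then both $\Sums(\rho) + \gen{\tau}$ and $B'' + \gen{\rho} + \gen{\tau}$ are included in $B' + \gen{\tau} \subseteq B$, and $\Sums(\tau\rho) = \Sums(\tau) \cup (\Sums(\rho) + \gen{\tau})$.

\begin{definition}[Forcing relation]
Let $\varphi(G)$ be a $\Sigma^0_1$-formula. A condition $(\sigma, B)$ \emph{forces} $\varphi(G)$ if $\varphi(\sigma)$ holds. It \emph{forces} $\neg\varphi(G)$ if $\varphi(\sigma\tau)$ fails for every $\tau$ with $\Sums(\tau) \subseteq B$.
\end{definition}

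Consider a sequence of conditions, each extending the previous one, whose stems have unbounded length. By transitivity, the union of the stems satisfies every formula forced by one of these conditions.

\subsection{First-jump control}

For each condition $p = (\sigma, B)$, fix a space $X$ in which $B$ is large. Let $g \in 2^X$ be the characteristic function of $B \cap X$, and fix a subflow $\Mc$ for $g$ as in Lemma~\ref{lem:flow}. These choices depend only on~$p$, and we keep this notation throughout the subsection.

\begin{definition}[Forcing question]\label{def:question}
A \emph{witness} for a $\Sigma^0_1$-formula $\varphi(G)$ is a finite sequence $\tau$ such that $\Sums(\tau) \subseteq B \cap X$ and $\varphi(\sigma\tau)$ holds. We write $p \qvdash \varphi(G)$ if every $y \in \Mc$ is constant on $\gen{\tau}$ for some witness~$\tau$.
\end{definition}

For $\tau$ a finite sequence in~$X$, let $[\tau]$ be the clopen class of those $y \in 2^X$ which are constant on $\gen{\tau}$. The question asks whether the class
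\[
\Qc_\varphi = \Mc \setminus \bigcup \{ [\tau] : \tau \text{ is a witness for } \varphi \}
\]
is empty. Take an arithmetic $Z \geq_T X \oplus B$ such that $\Mc$ is $\Pi^0_1(Z)$. Then $\Qc_\varphi$ is $\Pi^0_1(Z)$ uniformly in~$\varphi$. Hence, for fixed~$p$, \emph{the set of $\Sigma^0_1$-formulas $\varphi$ such that $p \qvdash \varphi(G)$ is arithmetic}.

\begin{lemma}[$\Pi^0_1$-Extension]\label{lem:pi}
If $p \nqvdash \varphi(G)$, then some extension of~$p$ forces $\neg\varphi(G)$.
\end{lemma}
\begin{proof}
Take an arithmetic $y \in \Qc_\varphi$, and let $P = \{ b \in X : y(b) = y(0) \}$. Note that $0 \in P$. Let $K \subseteq P$ be a finite subgroup. Since $y \in \omega(y)$, there are infinitely many $b$ such that $T_b y$ agrees with $y$ on~$K$, and each of them satisfies $b + K \subseteq P$. By Lemma~\ref{lem:space}, $P$ includes a space~$Y$.

The condition $(\sigma, B \cap Y)$ extends~$p$. If $\Sums(\tau) \subseteq B \cap Y$, then $y$ is constant on $\gen{\tau}$. As $y \in \Qc_\varphi$, the sequence $\tau$ is not a witness, so $\varphi(\sigma\tau)$ fails.
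\end{proof}

\begin{lemma}[$\Sigma^0_1$-Extension]\label{lem:sigma}
If $p \qvdash \varphi(G)$, then some extension of~$p$ forces $\varphi(G)$.
\end{lemma}
\begin{proof}
By compactness, there are witnesses $\tau_1, \dots, \tau_k$ such that the clopen class $\Oc = [\tau_1] \cup \dots \cup [\tau_k]$ includes~$\Mc$. Consider the arithmetic set
\[
P = \{ b \in X : T_b g \in \Oc \}.
\]
Let $K \subseteq X$ be a finite subgroup. The class $\{ z : T_a z \in \Oc \text{ for all } a \in K \}$ is open, and it includes $\Mc$ by invariance. Since $\emptyset \neq \Mc \subseteq \omega(g)$, it contains $T_b g$ for infinitely many~$b$, and each of them satisfies $b + K \subseteq P$. By Lemma~\ref{lem:space}, there is a space $Y \subseteq P \cup \{0\} \subseteq X$.

Let $B_i = \{ b \in B : b + \gen{\tau_i} \subseteq B \}$. Any $b \in B \cap Y$ is non-zero, hence belongs to~$P$. So for some~$i$, the function $g$ is constant on $b + \gen{\tau_i}$. Its value there is $g(b) = 1$, which means that $b \in B_i$. Thus $B_1, \dots, B_k$ cover $B \cap Y$. As $B$ is large in~$Y$, Lemma~\ref{lem:partition} shows that some $B_i$ is large. The condition $(\sigma\tau_i, B_i)$ extends $p$ and forces $\varphi(G)$.
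\end{proof}

\subsection{Positive and diagonalization requirements}

\begin{lemma}\label{lem:long}
Every condition $(\sigma, B)$ has an extension with a longer stem.
\end{lemma}
\begin{proof}
Let $\varphi(G)$ say that $G$ has more than $|\sigma|$ terms. No extension $(\sigma', B')$ forces $\neg\varphi(G)$, since $B'$ is non-empty and $\varphi(\sigma' b)$ holds for any $b \in B'$. By Lemmas~\ref{lem:pi} and~\ref{lem:sigma}, some extension forces $\varphi(G)$.
\end{proof}

\begin{lemma}\label{lem:diag}
Let $C$ be non-arithmetic and $e \in \NN$. Every condition $p$ has an extension which forces $x \in W_e^G$ for some $x \notin C$, or forces $x \notin W_e^G$ for some $x \in C$.
\end{lemma}
\begin{proof}
The set $D = \{ x : p \qvdash x \in W_e^G \}$ is arithmetic, so it differs from~$C$. Apply Lemma~\ref{lem:sigma} to an element of $D \setminus C$, or Lemma~\ref{lem:pi} to an element of $C \setminus D$.
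\end{proof}

\subsection{Proof of Main Theorem~\ref{main}}

By Section~\ref{sec:unions}, it suffices to prove Theorem~\ref{thm:group}. The set $V \setminus \{0\}$ is large in~$V$, so by Lemma~\ref{lem:partition} some color class $B$ of~$f$ is large. Start from the condition with empty stem and large set~$B$. At stage~$e$, extend the current condition by Lemma~\ref{lem:long}, and then by Lemma~\ref{lem:diag} for the index~$e$.

The union $G$ of the stems is infinite. Every condition constructed extends the first one, so $\Sums(G) \subseteq B$. Hence $0 \notin \Sums(G)$ and $f$ is constant on $\Sums(G)$. Stage~$e$ ensures that $W_e^G \neq C$, so $C$ is not $G$-c.e. \qed

\end{document}
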